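# Shape-constrained learning of optimal auctions under general feasibility constraints and unknown probabilities of sample selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who designs an auction from past data needs to know how much data is enough. For unbounded value distributions, the sharpest known answers rest on a monotonicity property that fails beyond matroid constraints, and they grow with the number of bidders. We treat all downward-closed constraints by bounding each bidder's profit curve, in the sampling model studied by Miratrix, Wager and Zubizarreta (2017). Given $m$ observations per bidder, selected with unknown probabilities whose ratio is at most $\gamma$, we obtain a relative revenue loss of order $(\kappa/m)^{1/3}+\gamma-1$ for regular values and $(\chi/m)^{2/3}+\gamma-1$ for values with a monotone hazard rate. The parameters $\kappa$ and $\chi$ measure congestion. They never exceed the number of bidders and can stay bounded in arbitrarily large markets. The first bound is minimax for every matroid and every conflict graph. The sampling term of the second is minimax for every matroid, up to a factor $\log(2\chi)$.

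## 1 Introduction

Sellers of advertising slots, spectrum and network capacity rarely know how their buyers' values are distributed, and must estimate these distributions from records. Two features complicate the task. The sets of buyers that can be served together often have an intricate combinatorial structure. Moreover, the records may over-represent some values, for instance when keen buyers are more likely to leave a trace.

To fix ideas, consider $n$ bidders with independent values $v_i\sim F_i$, and a family $\mathcal X$ of sets of bidders that can be served together. The *environment* $\mathcal X$ is closed under taking subsets and contains all singletons. Each $F_i$ has a finite mean, a survival function $S_i$, and a density $f_i$ that is positive inside an interval of $[0,\infty)$ and zero outside it. It is *regular* if the virtual value $\varphi_i(v)=v-S_i(v)/f_i(v)$ is nondecreasing. It has a *monotone hazard rate* (MHR) if $S_i$ is log-concave, which implies regularity.

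Independently for each bidder, the seller sees $m$ draws from a density proportional to $\pi_if_i$. The selection probabilities $\pi_i(\cdot)$ are unknown and satisfy $\sup\pi_i/\inf\pi_i\le\gamma$, as in Aronow and Lee (2013). The seller then chooses a dominant-strategy truthful, individually rational auction and runs it on fresh values. Following Cole and Roughgarden (2014), we let $\mathrm{Rev}$ be its revenue averaged over samples and values. The *loss* is $1-\mathrm{Rev}/\mathrm{OPT}$, where $\mathrm{OPT}$ is the best revenue for known $F_i$.

For a single item and $\gamma=1$, Guo, Huang and Zhang (2019) showed that $\tilde\Theta(n\varepsilon^{-3})$ observations per bidder are needed for loss $\varepsilon$ with regular values. For MHR values they proved an upper bound $\tilde O(n\varepsilon^{-2})$ and, for continuous distributions, a lower bound $\tilde\Omega(n\varepsilon^{-3/2})$. Their method extends to matroids, with bounds at least linear in $n$.

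This powerful approach underestimates every distribution, and then argues that the resulting auction can only do better under the truth. Chen et al. (2023) proved that the required monotonicity holds in no downward-closed environment other than a matroid. They obtained tight bounds beyond matroids for bounded values and additive error. Earlier results for general environments also assume bounded or MHR values, and use covering arguments whose cost is at least cubic in $1/\varepsilon$ (Morgenstern and Roughgarden, 2015; Devanur, Huang and Psomas, 2016; Gonczarowski and Nisan, 2017).

To our knowledge, two questions have remained open. What is the sample complexity for regular and MHR bidders beyond matroids? And which feature of an environment makes it grow with $n$, given that it does so for a single item but not under unlimited supply (Cole and Roughgarden, 2014)?

We address both in the sampling model that Miratrix, Wager and Zubizarreta (2017) studied for bounding a population mean. They compare the sample with an oracle that knows the selection probabilities, collect the candidates that remain plausible, and use the shape of the population to discard the extreme ones. We borrow their oracle and their language of plausibility sets in bounding the profit that can be made from one bidder at a given cost, and show that the resulting bounds combine in any environment. The losses are at most constant multiples of

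$$
(\kappa/m)^{1/3}+\gamma-1\quad\text{(regular)},\qquad (\chi/m)^{2/3}+\gamma-1\quad\text{(MHR)},\tag{1}
$$

for congestion parameters $\kappa,\chi\le n$ defined below. With $\gamma=1$, the worst-case sample complexity over all downward-closed environments is therefore $\Theta(n\varepsilon^{-3})$ and $\tilde\Theta(n\varepsilon^{-3/2})$, respectively. In a given environment it can be far smaller.

Several ingredients come from earlier work. Guo, Jordan and Zampetakis (2021) intersect a Kolmogorov–Smirnov ball with a shape class to design robust single-item auctions. Guarding against the largest observations goes back to Dhangwatnotai, Roughgarden and Yan (2015). The single-bidder exponents are due to Huang, Mansour and Roughgarden (2018), and our treatment of the exponent $2/3$ uses the cube-root localization of Kim and Pollard (1990). Our reduction swaps one bidder at a time, in the manner of Lindeberg; its closest relative is the approximate monotonicity theorem of Chen et al. (2023). Our lower bounds adapt the single-item instances of Cole and Roughgarden (2014) and Guo, Huang and Zhang (2019).

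## 2 Revenue guarantees via shape constraints

Throughout, $\theta=\gamma-1\le1$, since (1) is trivial for larger $\gamma$. The letter $C$ and the symbols $\lesssim,\gtrsim$ refer to universal constants.

For $z\in\mathbb R^n$, write $z(A)=\sum_{i\in A}z_i$ and define

$$
\Psi(z)=\max_{A\in\mathcal X}z(A),\qquad T_i(z)=\max_{A\in\mathcal X,\ i\notin A}z(A)-\max_{A\in\mathcal X,\ i\in A}z(A\setminus\{i\}).
$$

The threshold $T_i\ge0$ is the cost to the others of serving bidder $i$, and does not depend on $z_i$. If $z^{(i)}$ denotes $z$ with its $i$th entry set to zero, then

$$
\Psi(z)=\Psi(z^{(i)})+(z_i-T_i)^+,\qquad \sum_i(z_i-T_i)^+\le\Psi(z).\tag{2}
$$

The inequality holds because zeroing $z_i$ lowers $\Psi$ by at most $z_i$ when $i$ belongs to a fixed optimal set, and not at all otherwise. Our two parameters are

$$
\chi=\sup_z\frac{\sum_iz_i}{\Psi(z)},\qquad \kappa=\max\Big\{1,\ \sup_z\frac{\sum_iT_i(z)}{\Psi(z)}\Big\},
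$$

with suprema over nonzero $z\ge0$. By linear programming duality, $\chi$ is the fractional number of feasible sets needed to cover the bidders.

We use the following results of Myerson (1981) for regular values. A truthful, individually rational auction earns at most the expected sum of the virtual values it serves, and $\mathrm{OPT}=\mathbb E\Psi(z)$ for $z_i=\varphi_i(v_i)^+$. The *profit curve* of bidder $i$ satisfies

$$
\Pi_i(c):=\sup_p\,(p-c)S_i(p)=\mathbb E(z_i-c)^+,\qquad c\ge0 .
$$

Finally, the revenue curve $u\mapsto uS_i^{-1}(u)$ is concave.

Our auctions are built from *price schedules*. A schedule $\hat p_i(c)$ is a nondecreasing, right-continuous step function of $c\ge0$, computed from the sample of bidder $i$. We require it to be infinite beyond the largest observation, and almost surely continuous at each fixed $c>0$. The bidder's score $\hat z_i$ is the length of $\{c\ge0:\hat p_i(c)\le v_i\}$. The auction serves a feasible set of positive-score bidders with the largest total score, breaks ties in a fixed order, and charges critical bids. Its allocation is monotone, so it is truthful.

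Each schedule has a *promised* and a *realized* profit curve,

$$
K_i(c)=\mathbb E(\hat z_i-c)^+=\int_c^\infty\mathbb E\,S_i(\hat p_i(t))\,dt,\qquad G_i(c)=\mathbb E\big[(\hat p_i(c)-c)\,S_i(\hat p_i(c))\big],
$$

where an infinite price earns zero. Our first result shows that control of these one-dimensional curves is all that is needed.

**Theorem 2.1.** *Let the $F_i$ be regular. Suppose that $a,b,\delta_1,\dots,\delta_n\ge0$ satisfy, for all $i$ and $c\ge0$,*

$$
K_i(c)\ge(1-a)\Pi_i(c)-bc-\delta_i,\qquad K_i(c)-G_i(c)\le a\Pi_i(c)+\delta_i.\tag{3}
$$

*Then, in every downward-closed environment,*

$$
\mathrm{Rev}\ge(1-3a-2b\kappa)\,\mathrm{OPT}-3\sum_i\delta_i .
$$

The relative error $a$ is paid once, however many bidders there are. Also, (3) involves only averages over the sample, so no union bound over bidders is needed. It remains to obtain (3) from assumptions on shape.

We now drop the index $i$. Let $V^{(1)}>\dots>V^{(m)}$ be the observations, and let $\hat S(p)$ be the fraction that are at least $p$. For a censoring level $j$, put

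$$
\hat\Pi(c)=\max_{p\le V^{(j)}}(p-c)^+\hat S(p).
$$

Let $\hat p(c)$ be the largest maximizer if $c<V^{(j)}$, and $\infty$ otherwise. The jumps of $\hat p$ lie among $V^{(j)}$ and the ratios $(kV^{(k)}-lV^{(l)})/(k-l)$. These have continuous distributions, so $\hat p$ is a price schedule. It can be computed from one convex hull. As $\hat\Pi$ is convex with slope $-\hat S(\hat p(c))$,

$$
\hat\Pi(c)=\int_c^\infty\hat S(\hat p(t))\,dt.\tag{4}
$$

### 2.1 Revenue guarantees with regularity

Selection changes the probability of any event by a factor of at most $\gamma$, and sampling adds a small relative error away from the extreme tail. This suggests the plausibility sets

$$
\mathcal C(\xi)=\big\{F:\ e^{-\xi}\le S(p)/\hat S(p)\le e^{\xi}\ \text{ for all } 0\le p\le V^{(j)}\big\}.
$$

These sets alone give no upper bound on $\Pi(c)$, because the mass above $V^{(j)}$ may lie arbitrarily far out. Regularity excludes such tails and leaves a short identification interval.

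**Lemma 2.2.** *If $F\in\mathcal C(\xi)$ is regular and $u=S(V^{(j)})$, then for all $c\ge0$,*

$$
e^{-\xi}\hat\Pi(c)\le\Pi(c),\qquad (1-u)\Pi(c)-cu\le e^{\xi}\hat\Pi(c).\tag{5}
$$

*Moreover, if $j\ge24$, the smallest $\xi$ for which $\mathcal C(\xi)$ contains the true distribution satisfies $\mathbb E e^{2\xi}-1\lesssim\theta+j^{-1/2}$.*

The schedule $\hat p$ attains the lower endpoint in (5) for every $\xi$ at once. The seller therefore does not need to know $\gamma$.

**Corollary 2.3.** *With regular values and $j=\lceil(m/\kappa)^{2/3}\rceil$, the loss in every downward-closed environment is at most $C\{(\kappa/m)^{1/3}+\theta\}$.*

Any upper bound on $\kappa$, such as $n$, may be used in both the choice of $j$ and the conclusion.

### 2.2 Revenue guarantees with log-concavity

Now suppose that $S$ is log-concave. We take $j=1$, which gives the empirical Myerson auction. For $c$ with $S(c)>0$, let $p_c$ be the optimal price, and set $\Delta=p_c-c$ and $q=S(p_c)$, so that $\Pi(c)=\Delta q$. Optimality makes $-1/\Delta$ a supergradient of $\log S$ at $p_c$. Hence

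$$
S(c+\Delta x)\le q\,e^{1-x}\qquad\text{for all }x\ge0.\tag{6}
$$

A uniform band around $\hat S$ has width of order $m^{-1/2}$, which is too coarse for (1). We instead use (6) to rule out implausible prices. A price that is nearly optimal for the oracle-weighted sample must have a sale probability close to $q$. Over this short range the oracle's error is nearly constant, and that constant has mean zero.

**Lemma 2.4.** *If $S$ is log-concave and $j=1$, then for every $c\ge0$ with $S(c)>0$,*

$$
|K(c)-\Pi(c)|+|G(c)-\Pi(c)|\le C\big\{\theta\,\Pi(c)+\Delta\,q^{1/3}m^{-2/3}\big\}.
$$

*All three curves vanish when $S(c)=0$.*

**Corollary 2.5.** *With MHR values, the empirical Myerson auction has loss at most $C\{(\chi/m)^{2/3}+\theta\}$ in every downward-closed environment.*

This auction has no tuning parameters.

### 2.3 Sharpness of the guarantees

We first evaluate the parameters in two large classes of environments. In a *conflict graph*, the vertices are bidders and the feasible sets are the independent sets.

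**Lemma 2.6.** *Always $\chi,\kappa\le n$. In a matroid, $\kappa\le\chi=\max_{Q\ne\emptyset}|Q|/\mathrm{rank}(Q)$. In a conflict graph of maximum degree $D$, $\kappa\le D+1$.*

The minimax loss is the smallest worst-case loss, over distributions in the stated class and admissible selection probabilities, that any method can attain.

**Theorem 2.7.**

*(a) In every matroid, for $m\ge\chi$, the minimax loss is $\gtrsim(\chi/m)^{1/3}+\theta$ for regular values and $\gtrsim(\chi/m)^{2/3}/\log(2\chi)$ for MHR values.*

*(b) In every conflict graph, for $m\ge D+1$, the minimax loss for regular values is $\gtrsim((D+1)/m)^{1/3}+\theta$.*

*(c) For every $\gamma\in(1,2]$ there is an environment with $\chi=2$ in which the minimax loss for MHR values is $\gtrsim\theta$, for all $m$.*

These bounds pass to any environment that contains the stated one on a subset of its bidders, since the other bidders can be given negligible values.

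We note three limits of the results. A factor $\log(2\chi)$ separates the MHR bounds. We do not claim that $\chi$ and $\kappa$ are sharp in every individual environment. Finally, our guarantees are in expectation. Markov's inequality turns them into statements that hold with probability $1-\delta$, at a cost of $1/\delta$ in the loss.

## 3 Application: multi-unit and matching markets

Take $\gamma=1$. The table gives the number of observations per bidder needed for a small loss $\varepsilon$. The notation $\tilde\Theta$ hides a power of $\log(2\chi)$ in the lower bound, which applies when $\varepsilon\log(2\chi)$ is below a universal constant.

| Environment | $\chi$ | Regular | MHR |
|---|---|---|---|
| $k\le n$ identical units | $n/k$ | $\Theta\big((n/k)\,\varepsilon^{-3}\big)$ | $\tilde\Theta\big((n/k)\,\varepsilon^{-3/2}\big)$ |
| Any matroid | $\chi$ | $\Theta(\chi\varepsilon^{-3})$ | $\tilde\Theta(\chi\varepsilon^{-3/2})$ |
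| Bipartite matching, maximum degree $d$ | $d$ | $\Theta(d\varepsilon^{-3})$ | $\tilde\Theta(d\varepsilon^{-3/2})$ |
| Star conflict graph | $2$ | $\Theta(n\varepsilon^{-3})$ | $\Theta(\varepsilon^{-3/2})$ |
| Worst downward-closed environment | $n$ | $\Theta(n\varepsilon^{-3})$ | $\tilde\Theta(n\varepsilon^{-3/2})$ |

In the matching market, each bidder wants the two items at the ends of an edge. The edges split into $d$ matchings, and each edge conflicts with at most $2d-2$ others. The edges at a busiest vertex form a single-item market with $d$ bidders. This gives the third row, which does not involve the size of the market.

In the star, one bidder wants all the items and each other bidder wants a different single item. Here shape determines whether the size of the market matters at all. Regular bidders require a sample that grows linearly with $n$, while MHR bidders require one of bounded size.

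## Appendix: Proofs

### Proof of Theorem 2.1

We may assume $2a+b\kappa\le1$, since otherwise the claimed bound is negative. Write $\delta=\sum_i\delta_i$.

We first compare the revenue with the total score. The threshold $\hat T_i=T_i(\hat z)$ is independent of the sample and value of bidder $i$. Almost surely, it is therefore zero or a continuity point of $\hat p_i$. So bidder $i$ is served exactly when $\hat z_i>\hat T_i$, that is, when $v_i\ge\hat p_i(\hat T_i)$, and then pays $\hat p_i(\hat T_i)$. Subtracting $\hat T_i$ from both the payment and the score of each served bidder gives

$$
\mathrm{Rev}=\mathbb E\Psi(\hat z)-\sum_i\mathbb E\big[K_i(\hat T_i)-G_i(\hat T_i)\big].
$$

Because $a\le1/2$, the two parts of (3) imply $K_i(c)-G_i(c)\le2aK_i(c)+bc+2\delta_i$. By (2), $\sum_i\mathbb EK_i(\hat T_i)\le\mathbb E\Psi(\hat z)$. By the definition of $\kappa$, $\sum_i\hat T_i\le\kappa\Psi(\hat z)$. Thus

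$$
\mathrm{Rev}\ge(1-2a-b\kappa)\,\mathbb E\Psi(\hat z)-2\delta.\tag{7}
$$

We next compare the total score with $\mathrm{OPT}$. Obtain $y$ from $z=(\varphi_i(v_i)^+)_i$ by independently setting each entry to zero with probability $a$. Then $\mathbb E(y_i-c)^+=(1-a)\Pi_i(c)$. Evaluating $y$ on a set that is optimal for $z$ shows that $\mathbb E\Psi(y)\ge(1-a)\mathrm{OPT}$.

For $t\in[0,1]$, let $w^t$ have independent entries, distributed as $\hat z_i$ with probability $t$ and as $y_i$ otherwise. The function $g(t)=\mathbb E\Psi(w^t)$ is a polynomial. By (2) and (3),

$$
g'(t)=\sum_i\mathbb E\big[K_i(T_i(w^t))-(1-a)\Pi_i(T_i(w^t))\big]\ge-b\kappa\,g(t)-\delta .
$$

Integrating, $\mathbb E\Psi(\hat z)=g(1)\ge e^{-b\kappa}g(0)-\delta\ge(1-b\kappa)(1-a)\mathrm{OPT}-\delta$. Substituting into (7) completes the proof. ∎

### Proof of Lemma 2.2

The first inequality in (5) follows by evaluating the true profit at $\hat p(c)$. For the second, every price $p\le V^{(j)}$ has $(p-c)S(p)\le e^\xi\hat\Pi(c)$. If $p>V^{(j)}$, concavity and nonnegativity of the revenue curve give $(1-u)\,pS(p)\le uV^{(j)}$. Hence

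$$
(1-u)(p-c)S(p)-cu\le(V^{(j)}-c)u\le e^\xi\hat\Pi(c).
$$

Taking the supremum over $p$ proves (5).

Let $\tilde S$ be the survival function of an observation, so that $\gamma^{-1}S\le\tilde S\le\gamma S$. The variables $U_k=\tilde S(V^{(k)})$ are uniform order statistics. We may write $U_k=\Gamma_k/\Gamma_{m+1}$ for $k\le m+1$, where the $\Gamma_k$ are partial sums of independent standard exponentials. Where $\hat S(p)=k/m$, we have $\tilde S(p)\in[U_k,U_{k+1}]$. Therefore

$$
\xi\le\log\gamma+2\zeta+2/j,\qquad \zeta=\sup_{k\ge j}|\log(\Gamma_k/k)| .
$$

Apply the maximal inequality to the martingales $(1-\lambda)^ke^{\lambda\Gamma_k}$ with $\lambda=1-e^{\pm x}$. This gives

$$
\mathbb P(\zeta>x)\le2e^{-j(e^{-x}-1+x)}\le2e^{-j\min(x,x^2)/3}.
$$

For $j\ge24$, integration yields $\mathbb Ee^{4\zeta}-1\lesssim j^{-1/2}$, and the claim follows. ∎

### Proof of Corollary 2.3

If $j<24$ the bound is trivial. Otherwise, take the smallest $\xi$ with $F\in\mathcal C(\xi)$, and let $K^\circ,G^\circ$ be the promised and realized profits conditional on the sample. All finite prices $\hat p(t)$ are at most $V^{(j)}$. By (4) and the definition of $\mathcal C(\xi)$, both $K^\circ(c)$ and $G^\circ(c)$ lie between $e^{-\xi}\hat\Pi(c)$ and $e^{\xi}\hat\Pi(c)$. Then (5) gives

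$$
K^\circ(c)\ge(1-2\xi-u)\Pi(c)-cu,\qquad K^\circ(c)-G^\circ(c)\le(e^{2\xi}-1)\Pi(c).
$$

Also $\mathbb Eu\le\gamma\,\mathbb EU_j\le2j/m$. Taking expectations, (3) holds with $a=C(\theta+j^{-1/2}+j/m)$, $b=2j/m$ and $\delta_i=0$. Theorem 2.1 bounds the loss by $C(\theta+j^{-1/2}+\kappa j/m)$, which is the claim for our choice of $j$. ∎

### Proof of Lemma 2.4

If $S(c)=0$, no observation exceeds $c$, and all three curves vanish. Assume $S(c)>0$. We show first that

$$
\begin{aligned}
|G(c)-\Pi(c)|+|\mathbb E\hat\Pi(c)-\Pi(c)|&\lesssim\Delta\{\theta q+q^{1/3}m^{-2/3}\},\\
\big|\mathbb E[\hat S(\hat p(c))-S(\hat p(c))]\big|&\lesssim\theta q+q^{1/3}m^{-2/3}.
\end{aligned}\tag{8}
$$

Since $\hat p(t)\ge t$, equations (4) and (6) give $\mathbb E\hat\Pi(c)\le\gamma e\Delta q$. They also bound the expectations of $\hat S(\hat p(c))$ and $S(\hat p(c))$ by $\gamma eq$. As $0\le G\le\Pi$, this proves (8) when $mq<1$. From now on $\rho:=(mq)^{-1/3}\le1$.

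*The oracle.* Let $\tilde f$ be the density of an observation, and let $w=f/\tilde f\in[1/\gamma,\gamma]$. Define $F^*(B)=m^{-1}\sum_kw(V^{(k)})1\{V^{(k)}\in B\}$ and $S^*(p)=F^*([p,\infty))$. Then $\mathbb ES^*=S$ and $\hat S/\gamma\le S^*\le\gamma\hat S$. For a nested family of intervals $B$ contained in $B_0$, symmetrization and Doob's $L^2$ inequality give

$$
\mathbb E\sup_B\,(F^*(B)-F(B))^2\le16\gamma F(B_0)/m.\tag{9}
$$

For prices $p\ge c$ with $S(p)>0$, put

$$
x=\frac{p-c}{\Delta},\qquad y=\frac{S(p)}q,\qquad N(p)=\frac{S^*(p)}q,\qquad N_0=N(p_c),\qquad \Xi(p)=N(p)-yN_0 .
$$

Here $\mathbb EN_0=1$ and $\mathrm{Var}(N_0)\le2\rho^3$. By (6), $y\le e$ and $x\le\ell(y):=1-\log y$. The function $1-y\ell(y)$ vanishes together with its derivative at $y=1$, and has second derivative $1/y\ge1/e$. Consequently,

$$
1-xy\ge(y-1)^2/6.\tag{10}
$$

*Local fluctuations.* Let $Z_h$ be the supremum of $4(1+\ell(y))|\Xi(p)|$ over $|y-1|\le h$. We claim that $\mathbb EZ_h^2\lesssim h\rho^3$. Write $E(p)=N(p)-y$.

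For $h\le1/2$, the factor $\ell$ is bounded, and $\Xi(p)=\{E(p)-E(p_c)\}-(y-1)E(p_c)$. The claim follows from (9), applied to the intervals between $p$ and $p_c$.

For $h>1/2$, use $\Xi(p)=E(p)-yE(p_c)$ on each range $y/e\in(2^{-k-1},2^{-k}]$, $k\ge0$. There $1+\ell\lesssim k+1$, and (9) gives $\mathbb E\sup\Xi^2\lesssim2^{-k}\rho^3$. Summing over $k$ proves the claim.

Now define

$$
M=\sup_p\big\{4(1+\ell(y))|\Xi(p)|-(y-1)^2/6\big\}\ge0 .
$$

Splitting according to $|y-1|$, and using $(s-t)^+\le s^2/(4t)$,

$$
\mathbb EM\le\mathbb EZ_\rho+\sum_{h=2\rho,\,4\rho,\dots}\mathbb E\big(Z_h-h^2/24\big)^+\lesssim\rho^2+\sum_{h=2\rho,\,4\rho,\dots}\rho^3/h\lesssim\rho^2 .
$$

*The chosen price.* Let hats denote evaluation at $\hat p(c)$, and put $L=1-\hat x\hat y\in[0,1]$. If $\hat p(c)=\infty$, set $L=1$ and $\hat y=\hat N=\hat\Xi=\hat\ell=0$. By (10),

$$
(\hat y-1)^2\le6L,\qquad 4(1+\hat\ell)|\hat\Xi|\le M+L.\tag{11}
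$$

A finite $\hat p(c)$ maximizes $(p-c)\hat S(p)$, so it is optimal for the oracle up to a factor $\gamma^2$. Thus

$$
(1-2\theta)N_0\le\hat x\hat N=(1-L)N_0+\hat x\hat\Xi\le(1-L)N_0+\hat\ell\,|\hat\Xi|.\tag{12}
$$

When $N_0\ge1/2$, the price is finite, and (11) and (12) give $L\le2\theta+(M+L)/2$. Chebyshev's inequality gives $\mathbb P(N_0<1/2)\le8\rho^3$. Hence

$$
\mathbb EL\lesssim\theta+\rho^2,\qquad \mathbb E(1+\hat\ell)|\hat\Xi|\lesssim\theta+\rho^2 .
$$

Now $G(c)=\Pi(c)(1-\mathbb EL)$. Evaluating the empirical profit at $p_c$ gives $\mathbb E\hat\Pi(c)\ge\Pi(c)/\gamma$, while (12) gives $\hat\Pi(c)\le\gamma\Pi(c)(N_0+\hat\ell|\hat\Xi|)$. Since $q\rho^2=q^{1/3}m^{-2/3}$, this proves the first line of (8).

For the second line, write

$$
\hat N-\hat y=\hat\Xi+(N_0-1)+(\hat y-1)(N_0-1).
$$

The middle term has mean zero. The last is at most $3L+(N_0-1)^2/2$ in absolute value. So $|\mathbb E(\hat N-\hat y)|\lesssim\theta+\rho^2$. Replacing $S^*(\hat p(c))$ by $\hat S(\hat p(c))$ changes the expectation by at most $\theta\,\mathbb ES^*(c)\le e\theta q$. This completes the proof of (8).

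*Integration.* Let $q(t)$ be the optimal sale probability at cost $t$. By (6), $q(t)\le S(t)\le qe^{1-(t-c)/\Delta}$ for $t\ge c$. Using (4), and then the second line of (8) at each $t$,

$$
|K(c)-\mathbb E\hat\Pi(c)|\lesssim\int_c^\infty\big\{\theta q(t)+q(t)^{1/3}m^{-2/3}\big\}\,dt\lesssim\Delta\{\theta q+q^{1/3}m^{-2/3}\}.
$$

Together with the first line of (8), this proves the lemma. ∎

### Proof of Corollary 2.5

Let $r_i$ be the optimal price for bidder $i$ at cost zero. We have $\Delta\le r_i$ at every cost $c$. Indeed, $p_c\ge r_i$. If equality holds, then $\Delta=r_i-c$. Otherwise, monotonicity of the supergradients of $\log S_i$ gives $-1/\Delta\le-1/r_i$.

Taking $c=x=0$ in (6) shows that $S_i(r_i)\ge1/e$. Posting the prices $r_i$ to the best feasible set therefore earns at least $\Psi(r)/e$. It follows that $\sum_ir_i\le e\chi\,\mathrm{OPT}$.

Put $\alpha=(\chi/m)^{2/3}$. The weighted arithmetic–geometric mean inequality gives

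$$
q^{1/3}m^{-2/3}\le\alpha q+\frac1{m\sqrt\alpha}.
$$

By Lemma 2.4, (3) holds with $a=C(\theta+\alpha)$, $b=0$ and $\delta_i=Cr_i/(m\sqrt\alpha)$. Then $\sum_i\delta_i\lesssim\alpha\,\mathrm{OPT}$, and Theorem 2.1 applies. ∎

### Proof of Lemma 2.6

For $z\ge0$, each $z_i$ and each $T_i(z)$ is at most $\Psi(z)$, so $\chi,\kappa\le n$.

In a matroid, the greedy algorithm gives $\Psi(z)=\int_0^\infty\mathrm{rank}\{l:z_l>t\}\,dt$. By (2),

$$
T_i(z)=\int_0^\infty1\big\{i\in\mathrm{span}\{l\ne i:z_l>t\}\big\}\,dt.\tag{13}
$$

Thus both $\sum_iz_i$ and $\sum_iT_i(z)$ are at most $\int_0^\infty|\mathrm{span}\{l:z_l>t\}|\,dt$. This integral is at most $\Psi(z)\max_Q|Q|/\mathrm{rank}(Q)$. The indicator of a maximizing $Q$ attains the bound for $\chi$.

In a conflict graph, let $A$ be an optimal set. If $i\in A$, then $T_i\le z_i$. Otherwise, $T_i$ is at most the total weight of the neighbors of $i$ in $A$. Each member of $A$ is counted at most $D+1$ times. ∎

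### Proof of Theorem 2.7

*A Bayes bound.* Give each bidder in a set $B$ one of two distributions $F^0,F^1$, chosen by independent fair coins. Every other bidder has a known value. Formally, that value is uniform on an interval of length $\tau$. We let $\tau\to0$, which is harmless because $\Psi$ is Lipschitz.

Let $z_i=\varphi_i(v_i)$, and let $\bar z_i$ be its posterior mean given all bids and samples. By independence, $\bar z_i$ depends only on the data of bidder $i$. Myerson's bound shows that any method has average revenue at most $\mathbb E\Psi(\bar z)$. Replacing one entry at a time and using (2),

$$
\mathbb E\Psi(z)-\mathbb E\Psi(\bar z)=\sum_{i\in B}\mathbb EJ(T_i),\qquad J(t)=\mathbb E(z_i-t)^+-\mathbb E(\bar z_i-t)^+\ge0.\tag{14}
$$

Here $T_i$ is evaluated at a vector whose entries come from $z$ or $\bar z$. The minimax loss is at least (14) divided by the largest $\mathrm{OPT}$ in the family.

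Suppose that on a set $W$ of values, one of the two virtual values is at least $t+s$ and the other at most $t-s$. If the posterior weights are $\omega$ and $1-\omega$, the conditional Jensen gap on $W$ is at least $s\min(\omega,1-\omega)$. So, if the two laws of the sample are within total variation $1/2$,

$$
J(t)\ge\frac s4\int_W\min(f^0,f^1).\tag{15}
$$

The total variation condition holds under unbiased sampling if $m$ times the squared Hellinger distance between $F^0$ and $F^1$ is below a small constant. It also holds if $\sup(f^0/f^1)\le\gamma\inf(f^0/f^1)$. In that case, selection proportional to $f^0/f^1$ under $F^1$ makes the two sample laws equal.

*A regular pair.* Fix $\beta\in[1/m,1]$ and $H\ge4$. We specify each distribution through its hazard rate $1/(v-\varphi(v))$. Let $\varphi^0=\varphi^1=-\beta$ on $[0,H)$. On $W=[H,2H)$, let $\varphi^0=-\beta$ and $\varphi^1=2$. On $[2H,\infty)$, let both equal $v-1$.

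Both distributions are regular, with $S(H)=\beta/(H+\beta)\le\beta/4$ and $\mathbb E\varphi^+\le2\beta$. Also $\int_W\min(f^0,f^1)\gtrsim\beta/H$. The hazard ratio on $W$ lies in $[1,1+6/H]$, so $|\log(f^1/f^0)|\le6/H$. The densities agree below $H$, so the squared Hellinger distance is $\lesssim\beta/H^3$. Choosing $H=\min\{C(m\beta)^{1/3},\,12/\log\gamma\}$, we obtain from (15) that

$$
J(1)\gtrsim\beta/H,\qquad 1/H\gtrsim(m\beta)^{-1/3}+\theta .
$$

When $\beta=1$, the same lower bound holds for $J(0)$.

*An MHR pair.* Fix $v_0>0$ and $\eta\le1/2$. For $\sigma\in\{0,1\}$, let $F^\sigma$ have hazard rate $1$ below $v_0+\sigma\eta/4$, and $1/(1-\eta)$ above that point. Put $t_0=v_0-1+5\eta/8$.

Below $v_0$, both virtual values are less than $t_0$. On $W=[v_0,v_0+\eta/4)$, they lie on opposite sides of $t_0$, each at distance at least $3\eta/8$. Moreover, $\mathbb E(\varphi-t_0)^+\le2e^{-v_0}$. The log density ratio is zero below $v_0$, $O(\eta)$ on $W$, and $O(\eta^2)$ beyond $W$. The squared Hellinger distance is therefore $\lesssim e^{-v_0}\eta^3$. If $me^{-v_0}\eta^3$ is below a small constant, (15) gives $J(t_0)\gtrsim e^{-v_0}\eta^2$.

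*Part (a).* If $\chi<2$, let $B$ consist of one bidder and give the others value zero, so that the threshold is zero. The regular pair with $\beta=1$ proves the first claim. The MHR pair with $v_0=1-5\eta/8$ and $\eta=m^{-1/3}/C$ proves the second.

If $\chi\ge2$, choose $Q$ of rank $k$ with $|Q|=\chi k$. Let $A$ be a basis of $Q$, and let $B=Q\setminus A$, so that $\chi k/2\le|B|\le\chi k$. Give the bidders in $A$ value $t_0$, and those outside $Q$ value zero. On $B$, use either the regular pair with $\beta=1/\chi$ and $t_0=1$, or the MHR pair with $v_0=\log(4\chi)$ and $\eta=(\chi/m)^{1/3}/C$.

Let $R$ be the set of bidders in $B$ whose values are at least $H$, or at least $v_0$, respectively. Each bidder belongs to $R$ with probability at most $1/(4\chi)$. Outside $R$, the entries of $z$ and $\bar z$ are at most $t_0$. Since $A$ spans $B$, (13) shows that $T_i=t_0$ unless $i\in\mathrm{span}(R\setminus\{i\})$. The expected number of these exceptions is at most

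$$
\mathbb E|\mathrm{span}(R)|\le\chi\,\mathbb E|R|\le|B|/4 .
$$

Hence (14) is at least $\tfrac34|B|J(t_0)$. This is $\gtrsim k/H$ for the regular pair and $\gtrsim k\eta^2$ for the MHR pair. On the other hand, $\mathrm{OPT}\le kt_0+\sum_{i\in B}\mathbb E(z_i-t_0)^+$, which is $\lesssim k$ and $\lesssim k\log(2\chi)$, respectively. Dividing proves (a).

*Part (b).* The case $D=0$ is a matroid. Otherwise, give value $1$ to a vertex of degree $D$, and let $B$ be its neighbors, with the regular pair for $\beta=1/D$. All remaining bidders have value zero. For each $i\in B$, with probability at least $3/4$ no other member of $B$ has value at least $H$, and then $T_i=1$. So (14) is $\gtrsim1/H$, while $\mathrm{OPT}\le3$.

*Part (c).* Let $\eta=\min\{(\log\gamma)/8,\eta_0\}$ for a small constant $\eta_0$. Let $F^0$ and $F^1$ have hazard rates $1$ and $1/(1-\eta)$ on $[0,3)$, and hazard rate $2$ afterwards. Both are MHR. Their log density ratio lies in $[-6\eta,2\eta]$, so selection can make the samples uninformative.

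Take a star with $k=\lfloor1/(C\eta^2)\rfloor$ leaves, which has $\chi=2$. A single fair coin $\sigma$ gives all the leaves distribution $F^\sigma$. For large $C$, the two laws of the leaves' bids are within total variation $1/2$. For small $\eta_0$, the number $k$ exceeds any prescribed constant.

Let $Z^\sigma=\sum_i\varphi^\sigma(v_i)^+$, summed over the leaves, and let $\mu$ be the mean of $\varphi^0(v)^+$ under $F^0$. We have $\varphi^1=\varphi^0+\eta$ on $[0,3)$, equality elsewhere, and $F^0([1,3))>1/4$. By Chebyshev's inequality, there is a constant $C'$ such that, with $s=C'\sqrt k$, the event

$$
|Z^0-k\mu|\le s/2,\qquad k\eta/4\le Z^1-Z^0\le s/2
$$

has probability at least $3/4$ under $\sigma=0$. It therefore has mass at least $1/4$ under the minimum of the two laws.

Let the center's value be uniform on $[k\mu,k\mu+s]$. Its virtual value $z_0$ is then uniform on $[k\mu-s,k\mu+s]$. Suppose that $Z^0<z_0<Z^1$. Serving the center forfeits $Z^1-z_0$ in virtual value under $\sigma=1$. Not serving it forfeits at least $z_0-Z^0$ under $\sigma=0$. On the event above, the smaller of these amounts averages over $z_0$ to

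$$
\frac{(Z^1-Z^0)^2}{8s}\gtrsim k^{3/2}\eta^2 .
$$

Since $\mathrm{OPT}\lesssim k$ under both hypotheses, the loss is $\gtrsim\sqrt k\,\eta^2\gtrsim\theta$. ∎
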